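\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newenvironment{proof}{\medskip\noindent{\bf Proof.}}{\hfill\rule{.5em}{1em}\bigskip}
\newcommand{\step}[1]{\bigskip\noindent{\em #1}\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}

\title{\bf Non-negative curvature on seven dimensional\\ cohomogeneity one manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Actions of cohomogeneity one are among the main sources of closed manifolds of non-negative sectional curvature. If the non-principal orbits have codimension at most two, then an invariant metric of non-negative curvature always exists (\cite{GZ1}). In higher codimension this may fail (\cite{GVWZ}, \cite{He}), and it is a basic problem to decide which actions admit such a metric (see the survey \cite{Z}).

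In dimensions up to seven, this problem has been reduced to one family. Hoelscher classified the non-reducible actions on closed simply connected manifolds of these dimensions. The question remained undecided only for two families of actions of $G=S^3\times S^3$, with singular orbits of codimensions two and four (\cite{Ho}). Verdiani and Ziller settled the family with principal isotropy group $\mathbb Z_2$ and left the other one open (\cite{VZ2}). It consists of the manifolds $M_{p,q}$ with trivial principal isotropy group and singular isotropy groups
\[
K_-=\Delta S^3,\qquad K_+=\{(e^{ip\theta},e^{iq\theta})\},
\]
where $p\ge q\ge0$ are coprime. In this article we decide the question for all members of this family except $M_{1,0}$.

\begin{thm}\label{main}
Let $p\ge q\ge1$ be coprime. Then $M_{p,q}$ admits a smooth $G$-invariant metric of non-negative sectional curvature if and only if $p-q\le1$.
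\end{thm}

Note that $M_{1,1}=S^3\times\mathbb{CP}^2$, where the product metric will do. The manifolds $M_{q+1,q}$ form an infinite family to which the construction of \cite{GZ1} does not apply. In the obstruction for $p-q\ge2$, the metric is not assumed to be diagonal or analytic. Both halves of our proof use $q\neq0$, and we do not settle the case of $M_{1,0}$. It is now the only undecided action in the classification of \cite{Ho}.

Our method comes from Schwachh\"ofer's proof that stretching a biinvariant metric along a subalgebra almost always creates negative curvature (\cite{S}). He tests the curvature on planes whose {\em dual} vectors commute, and then conjugates such a commuting pair and expands in the parameter. We apply both steps to the principal orbits, and tilt the planes towards the normal direction at the same time. If $p-q\ge2$, this shows that a certain block of the dual metric can never start to grow as one leaves $G/K_+$, although it must become infinite at $G/K_-$. If $p-q=1$, the same inequality is an equality to leading order, and this tells us how to construct the metrics.

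The cubic expression which governs commuting pairs for a general left invariant metric is due to Huizenga and Tapp (\cite{HT}). Dual metrics were used on disk bundles in \cite{ST}. The convexity and the parallel Jacobi fields in Lemma \ref{lem:form} are instances of results in \cite{W} and \cite{VZ1}. The strategy of confronting a differential inequality with the smoothness conditions goes back to \cite{GVWZ}.

\section{Proof of Theorem \ref{main}}

We write $\g=\R^3\oplus\R^3$, with the cross product as the bracket of each summand. The Euclidean inner product $Q$ identifies symmetric endomorphisms with bilinear forms. For $\xi=(x,y)\in\g$ let
\[
\xi^\pm:=x\pm y,\qquad \Pi\xi:=(\xi^+,\xi^+).
\]
Given an invariant metric on $M_{p,q}$, choose a minimal geodesic $\gamma:[0,L]\to M_{p,q}$ from $G/K_+$ to $G/K_-$ such that the isotropy group of $\gamma(L)$ is $K_-$. The isotropy group of $\gamma(0)$ is then the circle $\exp(\theta k)$, $\theta\in\R/2\pi\mathbb Z$, where
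\[
k=(2pE_1,2qE_2)
\]
with unit vectors $E_1,E_2$ which depend on the metric. On $(0,L)\times G$ the metric is $ds^2+P(s)^{-1}$ with positive definite endomorphisms $P(s)$ of $\g$. We need two smoothness conditions (cf.\ \cite{VZ3}).

\begin{itemize}
\item[(A)] The map $se^{i\theta}\mapsto Ad_{\exp(\theta k)}(P(s)-s^{-2}k\otimes k)$ extends smoothly to $0\in\C$. Thus $P-s^{-2}k\otimes k$ is smooth and even in $s$, and its components of weight $j$ are $O(s^{|j|})$.
\item[(B)] $P-4(L-s)^{-2}\Pi$ is smooth and even in $L-s$. There are $a_1,a_2\in\R$ such that, as $s\to L$, the image of $(x,-x)$ under $P$ tends to $(a_1x,-a_2x)$ for all $x\in\R^3$.
\end{itemize}

For (A), subtract from the dual metric the one induced on $G\times_{K_+}\C$ by $Q$ and the flat metric. The difference is smooth and annihilates $ds$, and a smooth vector field on $\C$ tangent to the circles about $0$ is a smooth multiple of $\partial_\theta$. Conversely, (A) implies smoothness along $G/K_+$ if the value at $0$ is positive definite.

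For (B), evenness holds since the central element $(-1,-1)$ reverses $\gamma$ at $\gamma(L)$. The normal parts of the covariant derivatives of the action fields at $\gamma(L)$ define a $K_-$-equivariant map $\g\to\mathfrak{so}(4)$. Its image is $\fk_-$, as $\g$ has no trivial summand. So its kernel $\fm$ is an invariant complement of $\fk_-$, and the inner products between $\fm$ and $\fk_-$ are $O((L-s)^4)$. Inverting the metric gives (B).

\medskip

Let $\eta,\zeta\in\g$, $r\in\R$ and $c:=[\eta,\zeta]$. For a curve $\Psi(s)$ of symmetric endomorphisms of $\g$, we put $u:=[\Psi\eta,\zeta]$, $v:=[\eta,\Psi\zeta]$ and
\begin{align}
\K(\Psi):={}&\Psi(u,u)+\Psi(u,v)+\Psi(v,v)-\Psi([\Psi\eta,\eta],[\Psi\zeta,\zeta])-Q(u+v,[\Psi\eta,\Psi\zeta])\notag\\
&-\tfrac14\left(\Psi'(\eta,\eta)\Psi'(\zeta,\zeta)-\Psi'(\eta,\zeta)^2\right)\label{eq:K}\\
&-r\Psi'(\zeta,2u+v)+r\Psi'(\eta,[\Psi\zeta,\zeta])+\tfrac12r^2\Psi''(\zeta,\zeta),\notag\\
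\D(\Psi):={}&[\Psi\eta,\Psi\zeta]+r\Psi'\zeta-\Psi(u+v).\notag
\end{align}

\begin{lem}\label{lem:curv}
Let $\kappa$ be the unnormalized curvature of the plane spanned by $P\eta+r\partial_s$ and $P\zeta$, and let $\|X\|^2:=P^{-1}(X,X)$.
\begin{enumerate}
\item $\kappa=\K(P)-\frac34\|\D(P)\|^2$. For $\eta=0$ and $r=1$ this equals $\mathcal R(\zeta,\zeta)$, where $\mathcal R:=\frac12P''-\frac34P'P^{-1}P'$.
\item If $P=a\,Id+\Psi$ with $a$ constant, then $\kappa=\K(\Psi)+a^3|c|^2-\frac34\|\D(\Psi)+a^2c\|^2$.
\item If $P-\Psi$ is a constant multiple of the identity on each summand of $\g$, and $c=0$, then $\kappa\le\K(\Psi)$.
\end{enumerate}
\end{lem}

\begin{proof}
Form $u,v$ with $P$, and let $B:=[P\eta,P\zeta]$. By P\"uttmann's formula (\cite{P}), the intrinsic curvature of the orbit on $P\eta\wedge P\zeta$ is
\[
\tfrac12Q(u+v,B)+\tfrac14P(u-v,u-v)-P([P\eta,\eta],[P\zeta,\zeta])-\tfrac34\|B\|^2 .
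\]
The Gauss equation adds the second line of (\ref{eq:K}). Since $\nabla_{P\eta}P\zeta=\frac12B+\frac12P(u-v)$ on the orbit, the Codazzi and Riccati equations add (cf.\ \cite{GZ2})
\[
r\left(-\tfrac32P^{-1}(B,P'\zeta)-\tfrac12P'(\zeta,u-v)+P'(\eta,[P\zeta,\zeta])\right)+r^2\mathcal R(\zeta,\zeta).
\]
Completing the square gives the first claim.

Now form $u,v$ with $\Psi$. The Jacobi identity yields $Q([\Psi\eta,\eta],[\Psi\zeta,\zeta])=Q(c,[\Psi\eta,\Psi\zeta])-Q(u,v)$. Hence for $P=a\,Id+\Psi$,
\[
\K(P)=\K(\Psi)+a^3|c|^2+3a^2\Psi(c,c)-3aQ(c,\D(\Psi)),\qquad \D(P)=\D(\Psi)+a^2c-2aPc,
\]
which gives the second claim. If $c=0$, the same calculation in each summand shows $\K(P)=\K(\Psi)$, and the third claim follows.
\end{proof}

We first treat the existence part. If $p=q=1$, then $M_{p,q}$ is $S^3\times\mathbb{CP}^2$ with the action $(g_1,g_2)(x,[y:z])=(g_2xg_1^{-1},[g_1y:z])$, where $y\in\C^2$. This action preserves the product metric.

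\begin{lem}\label{lem:exist}
If $p=q+1\ge2$, then $M_{p,q}$ has an invariant metric of non-negative curvature.
\end{lem}

\begin{proof}
Let $E_1=E_2=e_1$, $m:=p+q\ge3$ and $n:=m^2-1\ge8$. We shall take
\[
P=a\,Id+\Psi,\qquad \Psi=\mu(s)\,k\otimes k+\la(s)\,\Pi,
\]
where $\la,\la',\mu\ge0\ge\mu'$ and $a$ is a large constant.

\step{Step 1. Calculation of $\K(\Psi)$ and $\D(\Psi)$.}

For vectors in $\R^3$, the indices $1$ and $\perp$ denote the components along and orthogonal to $e_1$. Let $\chi:=Q(k,\eta)\zeta-Q(k,\zeta)\eta$ and
\begin{gather*}
\Omega:=\eta^+\times\zeta^+,\qquad \psi:=e_1\times\chi^+,\qquad \phi:=e_1\times\chi^-,\qquad Z:=r\zeta^+,\qquad \omega:=rQ(k,\zeta),\\
\Sigma:=m\Omega_1+c_1^-,\qquad \Gamma:=2\la'\mu+\la\mu',\qquad R:=\la+n\mu .
\end{gather*}
We have $Q(k,\xi)=m\xi_1^++\xi_1^-$, $2c^+=\Omega+\eta^-\times\zeta^-$ and $2c^-=\eta^+\times\zeta^-+\eta^-\times\zeta^+$. With $\tilde c:=2(c^++mc^-)^\perp$ it follows that
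\begin{equation}\label{eq:rel}
Z\cdot\Omega=0,\qquad Z\cdot\psi=-\omega\Omega_1,\qquad \phi=n\Omega^\perp-m\psi+\tilde c .
\end{equation}
The brackets in (\ref{eq:K}) are given by
\begin{align*}
(u+v)^+&=\mu(m\psi+\phi)+2\la\Omega,&(u+v)^-&=\mu(m\phi+\psi)+2\la c^-,\\
[\Psi\eta,\Psi\zeta]^+&=2\la^2\Omega+2m\la\mu\psi,&[\Psi\eta,\Psi\zeta]^-&=2\la\mu\psi,\\
[\Psi\xi,\xi]^+&=\mu\,Q(k,\xi)\,e_1\times(m\xi^++\xi^-),&Q(k,[\Psi\xi,\xi])&=\la(\xi^+\times\xi^-)_1,
\end{align*}
and $u-v$ is obtained by polarizing $[\Psi\xi,\xi]$. Substituting, and using the first two relations in (\ref{eq:rel}), we get
\begin{equation}\label{eq:Kex}
\begin{split}
\K(\Psi)={}&\la|\mu\phi+\la\Omega|^2-\la\mu^2|\psi|^2+\mu\la^2\left(3\Sigma^2+\Omega_1^2+(c_1^-)^2-2\Omega_1c_1^+-2c^-\cdot\psi\right)\\
&-\tfrac14\la'^2|\Omega|^2-\tfrac14\la'\mu'|\chi^+|^2\\
&-\Gamma(Z\cdot\phi+\omega c_1^-)-3\la\mu'\omega\Sigma+\tfrac12\la''|Z|^2+\tfrac12\mu''\omega^2 .
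\end{split}
\end{equation}
Moreover, $\D(\Psi)=\alpha k+D$, where $\alpha:=\mu'\omega-2\la\mu\Sigma$ and $D:=[\Psi\eta,\Psi\zeta]+\la'(Z,Z)-\la\Pi(u+v)$.

Let $U:=\mu\phi+\la\Omega^\perp$. By (\ref{eq:rel}), $R\Omega^\perp=U+\mu(m\psi-\tilde c)$ and $R\phi=nU-\la(m\psi-\tilde c)$. Dropping the non-negative multiples of $(c_1^-)^2$ and $(\chi_1^+)^2$ in (\ref{eq:Kex}), we obtain $\K(\Psi)\ge W_1+W_2+W_3$, where
\begin{align*}
W_1&=\la|U|^2-\frac{n\Gamma}R\,U\cdot Z+\tfrac12\la''|Z|^2-\left(\tfrac14\la'\mu'+\la\mu^2\right)|\psi|^2-\frac{\la'^2}{4R^2}|U+m\mu\psi|^2,\\
W_2&=\left(\la^3+\mu\la^2-\tfrac14\la'^2\right)\Omega_1^2-\frac{m\la\Gamma}R\,\omega\Omega_1+3\mu\la^2\Sigma^2-3\la\mu'\omega\Sigma+\tfrac12\mu''\omega^2,\\
W_3&=-\frac{\la\Gamma}R\,Z\cdot\tilde c-\Gamma\omega c_1^--2\mu\la^2(\Omega_1c_1^++c^-\cdot\psi)+\tfrac14\la'^2\left(\left|\Omega^\perp+\frac\mu R\tilde c\right|^2-|\Omega^\perp|^2\right).
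\end{align*}
Suppose that $\la,\mu,\la'',\mu''>0$, and set
\[
I_1:=-\frac{\la'\mu'}{4\la\mu^2}-1,\qquad I_2:=1-\frac{n^2\Gamma^2}{2R^2\la\la''},\qquad I_3:=\la+(3m^2+1)\mu-\frac{\la'^2}{4\la^2}-\frac{m^2(3\mu'+\Gamma/R)^2}{2\mu''}.
\]
Then $W_1$ is positive definite in $(U,Z,\psi)$, and $W_2|_{c=0}$ is positive definite in $(\Omega_1,\omega)$, provided that
\begin{equation}\label{eq:I}
I_1,I_2,I_3>0\qquad\mbox{and}\qquad \frac{m^2}{I_1}+\frac1{I_2}<\frac{4\la R^2}{\la'^2}.
\end{equation}

\step{Step 2. Choice of $\la$ and $\mu$ on an interval $(0,s_1]$, at the end of which $\mu$ vanishes.}

Let $z(s)=s^2+O(s^6)$ be the smooth even solution of
\[
z'^2=4zh,\qquad\mbox{where}\quad h:=1+\tfrac43y,\quad y:=\frac{z^2}{1+z^2},\quad x:=1-y .
\]
We start with $\la=nz$ and $\mu=1/z$. With $d:=\frac83xy/h\le\frac23$, we have $z''=2h(1+d)$ and $\mu''=2h(3-d)/z^2$, whence
\[
I_1=\tfrac43y,\qquad I_2=1-\frac{x^2}{1+d}\ge y,\qquad \frac{4\la R^2}{\la'^2}=\frac n{hxy},\qquad zI_3=nz^2-\tfrac43y+3m^2-\frac{m^2(3-y)^2}{3-d}.
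\]
Since $hx\le\frac{49}{48}$ and $\frac34m^2+1\le\frac{31}{32}n$, the ratio of the two sides of the last inequality in (\ref{eq:I}) is at most $\frac{49}{48}\cdot\frac{31}{32}<1$. Furthermore, $(3-y)^2\le(3-\frac83xy)(3+\frac23y)$ and $nz^2-\frac43y\ge\frac{20}{27}m^2y$, so that $zI_3\ge\frac2{27}m^2y$. Thus (\ref{eq:I}) holds for all $s>0$.

Next, we cut off $\mu$. Fix a smooth non-increasing function $\rho(t)$, $t\ge0$, which equals $1$ on $[0,1]$ and has support $[0,t_1]$. We require that $\rho/t^2$ has positive second derivative on $(0,t_1)$ and equals $e^{-1/(t_1-t)}$ just before $t_1$. (To obtain $\rho/t^2$, leave the graph of $t^{-2}$ close to a tangent line, and round off where this line meets the axis.) Replace $\mu$ by $\rho(s/T)/z$, and let $s_1:=Tt_1$.

As $T\to\infty$, $z(Tt)/T^2\to\frac73t^2$ in $C^2[1,t_1]$. So on $[T,s_1)$ the functions $\la,\la',\la''$ are of the orders $T^2,T,1$, while $\mu''>0$, $\mu=O(T|\mu'|)$ and $\mu'^2=O(T^{-2}\mu'')$. Also $(1/\mu)'\ge z'$. Therefore, for large $T$ we have on $[T,s_1)$
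\begin{equation}\label{eq:far}
I_1\ge1,\qquad I_2=1-o(1),\qquad I_3=\la(1+o(1)),\qquad \la^3/\la'^2\to\infty .
\end{equation}
We fix $T$ so large that (\ref{eq:I}) holds there with a uniform margin and $\la^3>\la'^2$.

Finally, we multiply $\mu$ by $1+\eps s^2$ and $\la$ by $1+3\eps s^2$. Near $(0,0)$, the functions $I_1/s^2$, $I_2/s^2$ and $I_3$ are smooth in $(s,\eps)$, and at $s=0$ their values are
\begin{equation}\label{eq:eps}
\eps,\qquad\eps,\qquad(3m^2-5)\eps .
\end{equation}
So they increase with $\eps$ near $(0,0)$, whereas $\la R^2/\la'^2$ changes by a factor $1+O(\eps)$. Hence we can fix a small $\eps>0$ for which (\ref{eq:I}) holds on all of $(0,s_1)$, still with a uniform margin near $s_1$. Condition (A) is satisfied, because the weights of $\Pi$ are $0$ and $\pm2(p-q)=\pm2$.

\step{Step 3. If $a$ is large, then the curvature is non-negative for $s\le s_1$.}

We let
\[
N^2:=\la|Z|^2+|\Omega^\perp|^2+\la^2\left(\Omega_1^2+\mu^2|\psi|^2+\mu'^2\omega^2\right),
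\]
and denote by $C$ constants which are independent of $s$, of $a$ and of the plane. On $(0,s_1)$ we have $\la'^2\le C\la$, $\la\mu\le C$ and $|\Gamma|\le C\la|\mu'|$. Inspection of the terms shows that
\begin{equation}\label{eq:err}
|W_3|\le C(N+|c|)|c|,\qquad |D|\le C(N+|c|).
\end{equation}
We claim that for some $b>0$, and hence for all larger $b$,
\begin{equation}\label{eq:pos}
W_1+W_2-\frac{3\alpha^2}{4(\mu+b)}\ge C^{-1}N^2-C|c|^2 .
\end{equation}
Near $s=0$, (\ref{eq:eps}) bounds the sum of the first four terms of $W_1$ from below by $C^{-1}(s^4|U|^2+s^2|Z|^2+|\psi|^2)$. The last term of $W_1$ is $O(s^2)$ times this expression, and $|\Omega^\perp|\le C(s^2|U|+|\psi|+|c|)$. As a quadratic form in $X:=\omega/s$, $Y:=\la\Omega_1$ and $c$,
\[
W_2-\frac{3\alpha^2}{4(\mu+b)}\ \longrightarrow\ 3\eps X^2-5\eps Y^2+3b(X+mY)^2\qquad\mbox{as $s\to0$}.
\]
For large $b$ the limit is positive definite in $(X,Y)$, since $3m^2>5$. This proves (\ref{eq:pos}) on some interval $(0,s_*]$. On $[s_*,s_1)$, Step 2 gives $W_1+W_2\ge C^{-1}N^2-C|c|^2$, and $\alpha^2\le C(N^2+|c|^2)$. So (\ref{eq:pos}) follows after increasing $b$.

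Now take $a=8b|k|^2$. Then $P\ge(\mu+b)\,k\otimes k+\frac78a\,Id$, so that
\[
\tfrac34\|\alpha k+D+a^2c\|^2\le\frac{3\alpha^2}{4(\mu+b)}+\frac6{7a}|D+a^2c|^2\le\frac{3\alpha^2}{4(\mu+b)}+\frac{13}{14}a^3|c|^2+\frac{12}a|D|^2 .
\]
By Lemma \ref{lem:curv}, (\ref{eq:err}) and (\ref{eq:pos}),
\[
\kappa\ge C^{-1}N^2+\tfrac1{14}a^3|c|^2-C(N+|c|)|c|-Ca^{-1}(N+|c|)^2,
\]
which is non-negative if $a$ is large.

\step{Step 4. The metric can be closed up at $G/K_-$.}

For $s\ge s_1$ let $\mu=0$. Then $\D(\Psi)=(\beta,\beta)$ with $\beta=\la'Z-\la^2\Omega$. Since $P\ge(\la+\frac a8)\Pi+\frac34a\,Id$ and $Z\perp\Omega$, Lemma \ref{lem:curv} and (\ref{eq:Kex}) give
\[
\kappa\ge\left(\la^3-\tfrac14\la'^2\right)|\Omega|^2+\tfrac12\la''|Z|^2-\frac{3(\la^4|\Omega|^2+\la'^2|Z|^2)}{4(\la+a/8)}.
\]
Put $f:=2(\la+a/8)^{-1/2}$ and $\vartheta:=1-af^2/32$. The right hand side is non-negative if
\[
f''\le0\qquad\mbox{and}\qquad f'^2\le\vartheta^3(4-3\vartheta).
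\]
For large $a$, both inequalities are strict at $s_1$, and $f'(s_1)<0$. The bound $\vartheta^3(4-3\vartheta)=1-O(f^4)$ is a decreasing function of $f$. So we can continue $f'^2$, regarded as a function of $f$, to a smooth decreasing function which stays below this bound and equals $1-f^2$ near $f=0$. This defines $L$, and $f=\sin(L-s)$ near $L$. There
\[
P=a\left(Id-\tfrac18\Pi\right)+4\sin^{-2}(L-s)\,\Pi .
\]
This is the smooth metric on $G\times_{K_-}D^4$ induced by a round cap $D^4$ and by a left invariant, right $K_-$-invariant metric on $G$.
\end{proof}

For the converse, we assume from now on that $q\ge1$, that $p-q\ge2$, and that $P$ defines a metric of non-negative curvature. Let $e_1$ be the unit vector in the direction of $pE_1-qE_2$, and put
\[
e:=(e_1,-e_1),\qquad \fn:=\{(x,-x)\mid x\perp e_1\},\qquad \ft:=\mathrm{span}\{(E_1,0),(0,E_2)\}.
\]
Thus $\fn^\perp=\fk_-+\R k$ and $Q(k,e)\ne0$. With $a_1,a_2$ from (B), let $\Psi:=P-(a_1Id\oplus a_2Id)$. By Lemma \ref{lem:curv},
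\begin{equation}\label{eq:crit}
\K(\Psi)\ge0\qquad\mbox{whenever $[\eta,\zeta]=0$.}
\end{equation}
The contradiction is reached in three lemmas.

\begin{lem}\label{lem:form}
\begin{enumerate}
\item $\Psi''\ge0$, and $\Psi'\ge0$ on $k^\perp$.
\item $\Psi\fn=0$.
\item If $\Psi(e,e)$ vanishes at some $s_0\in(0,L)$, then $\Psi e=0$ on $[s_0,L)$.
\item If $f\in\ft^\perp$, then $\Psi f=O(s^2)$ and $\Psi(f,f)=O(s^4)$ as $s\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\mathcal R\ge0$, every function $\Psi(\zeta,\zeta)$ is convex, and $\Psi\zeta$ is constant on each interval on which $\Psi(\zeta,\zeta)$ is constant. If $\zeta\perp k$, then $\Psi'\zeta$ vanishes at $0$ by (A). If $\zeta=(x,-x)$, then $\Psi\zeta$ and $\Psi'\zeta$ vanish at $L$ by (B). This implies the first three claims.

By (A), $\Psi=s^{-2}k\otimes k+\Psi_0+s^2\Psi_2+O(s^4)$, where $\Psi_0$ is invariant under the circle $\exp(\R k)$. So is the restriction of the form $\Psi_2$ to $\ft^\perp$, because the positive weights $4p$, $4q$, $2(p\pm q)$ of $S^2(\ft^\perp)$ are all at least $4$. If $0\ne x\perp E_1,E_2$, then $(x,-x)\in\fn\cap\ft^\perp$ lies in the kernel of both forms. This vector generates the module $\ft^\perp$, and the last claim follows.
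\end{proof}

The next lemma describes the behaviour of $\Psi$ where it starts to grow on $\ft^\perp$. This may happen at $s=0$ or later, and to infinite order.

\begin{lem}\label{lem:seq}
Let $F\subset\ft^\perp$ be a subspace with $F^+\ne0$, let $\la$ be a positive multiple of the trace of the form $\Psi|_F$, and let $s_0\in[0,L)$ be the last zero of $\la$. Then there is a sequence of points $s\searrow s_0$ along which $h:=\la/\la'$ satisfies $h\to0$, $h\le s$ and $h^2\la''\le\la$, and along which the following holds.
\begin{enumerate}
\item For $f\in F$ we have $|\Psi f|+h|\Psi'f|=o(s^{-1}\sqrt\la)$ and $|\Psi'f|=O(s^{-2}\sqrt\la)$.
\item If $\nu$ is the sum of a multiple of $s^{-2}$ and a smooth function on $[0,L)$, and $t:=-2h\nu$, then
\begin{equation}\label{eq:neg}
\tfrac12\la''t^2+(2\la'\nu+\la\nu')t+\la\nu^2\le-\tfrac12\la\nu^2+o(\la s^{-4}).
\end{equation}
\end{enumerate}
\end{lem}

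\begin{proof}
The function $\la$ is convex and $O(s^4)$, and it tends to $\infty$ at $L$. So $s_0$ exists, $\la=0$ on $[0,s_0]$, and $h\le s-s_0$. Near $s_0$, $\Psi''\ge0$ gives $|\Psi''f|\le Cs^{-2}\sqrt{\la''}$. Likewise $\Psi''f=0$, and hence $\Psi f=0$, on $(0,s_0]$.

Suppose first that $\la$ vanishes to infinite order at $s_0$. For large $j$, let $s=s_0+\tau$ be a maximum point of $\la/(s-s_0)^{2j}$ on a fixed small interval to the right of $s_0$. Then $\tau\to0$ as $j\to\infty$, and at these points $h=\tau/2j=o(s)$ and $h^2\la''\le\la$. This gives (\ref{eq:neg}). Integrating by parts twice and using the maximality, we get
\[
\int_0^\tau\la''(s_0+\sigma)\,(\sigma/\tau)^{-j}\,d\sigma\le C\la(s)/h .
\]
Also $s_0+\sigma\ge s\sigma/\tau$. The Cauchy--Schwarz inequality now yields, for $i=0,1$,
\[
\int_0^\tau(\tau-\sigma)^i\,|\Psi''f|(s_0+\sigma)\,d\sigma\le Cs^{-2}\left(\frac\la h\int_0^\tau(\tau-\sigma)^{2i}(\sigma/\tau)^{j-4}d\sigma\right)^{1/2}\le Ch^is^{-2}\sqrt\la .
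\]
These integrals bound $|\Psi'f|$ and $|\Psi f|$, which proves the first claim.

Otherwise $s_0=0$, and $\la$ vanishes to some finite order $l\ge4$. Then $h\sim s/l$, and the left hand side of (\ref{eq:neg}) is $-(1-2/l)\la\nu^2+o(\la s^{-4})$. As the curvature is bounded, $0\le\mathcal R\le CP$, so that $|\mathcal Rf|^2\le Cs^{-2}\mathcal R(f,f)=O(s^{l-4})$. By (A), $sP'P^{-1}\to-2E$ for a projection $E$ onto $\R k$. If $\Psi f$ has the leading term $s^jw\ne0$, then $j\ge2$ and
\[
\mathcal Rf=\tfrac j2s^{j-2}\left((j-1)w+3Ew+o(1)\right).
\]
Hence $j\ge l/2$. Thus $|\Psi f|+s|\Psi'f|=O(\sqrt\la)$, and any sequence $s\to0$ will do.
\end{proof}

\begin{lem}\label{lem:obst}
The inequality (\ref{eq:crit}) is violated.
\end{lem}

\begin{proof}
Suppose that it holds. In the first two steps we show:
\begin{equation}\label{eq:goal}
\mbox{at some $s_0\in(0,L)$ we have $\Psi(e,e)=0$, and $\Psi f=0$ for some $f$ with $f^+\ne0$.}
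\end{equation}

\step{Step 1. If $E_1$ and $E_2$ are linearly independent, then (\ref{eq:goal}) holds.}

Let $\zeta=(x,-x)\in\fn$, $\eta:=(x,x)$, $f:=[\zeta,k]\in\ft^\perp$ and $w:=[\zeta,\Psi\eta]$. We conjugate the commuting pair $\eta,\zeta$ by $\exp(-\delta tk)$, so that $\zeta$ becomes $\zeta+\delta tf+O(\delta^2)$, and apply (\ref{eq:crit}) with $r=1/\delta$. Since $\Psi\zeta\equiv0$, the limit $\delta\to0$ gives
\begin{equation}\label{eq:second}
\tfrac12t^2\Psi''(f,f)+t\left(2\Psi'(f,w)+\Psi(f,w')\right)+\Psi(w,w)\ge0\qquad\mbox{for all $t\in\R$}.
\end{equation}
Now $\Psi\eta\in\fk_-+\R k$ and $[\zeta,\fk_-]\subset\fn+\R e$. Taking inner products with $e$ and $k$, we find
\[
w\equiv\nu f+\beta e\mod\fn,\qquad\mbox{where}\quad\nu=\frac{\Psi(\eta,e)}{Q(k,e)},\quad\beta=-\frac{\Psi(\eta,f)}{Q(k,e)}.
\]

Note that $\fn+[\fn,k]=\{\xi\in k^\perp\mid\xi^+\perp e_1\}$. Let $s_0\in[0,L)$ be maximal such that $\Psi$ annihilates this space on $(0,s_0]$. The vectors $x\perp e_1$ for which $\Psi f$ vanishes on a longer interval form a proper subspace. So do those with $Q(k,\eta)=0$, as $E_1$ and $E_2$ are independent. Choose $x$ outside of both, and apply Lemma \ref{lem:seq} to $\la=\Psi(f,f)$.

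For $t=-2h\nu$, the terms of (\ref{eq:second}) which involve $\beta$ or $\beta'$ are $O(s^{-2}(|\Psi f|+h|\Psi'f|)^2)=o(\la s^{-4})$. The other terms form the left hand side of (\ref{eq:neg}). Therefore $s^2\nu\to0$ along the sequence. Since $s^2\nu\to Q(k,\eta)\ne0$ as $s\to0$, we must have $s_0>0$ and $\Psi(\eta,e)=0$ at $s_0$. But $\Psi(s_0)$ annihilates $Q(k,e)\eta-Q(k,\eta)e$, so $\Psi(e,e)=0$ at $s_0$.

\step{Step 2. If $E_2=\pm E_1$, then (\ref{eq:goal}) holds.}

Changing the sign of $q$ if necessary, we have $k=(2pe_1,2qe_1)$. We identify $e_1^\perp$ with $\C$ so that $e_1\times x=ix$. Let $\Psi=\Psi_\ft+\Psi_\times+\Psi_\perp$ be the decomposition into blocks with respect to $\ft\oplus\ft^\perp$, where $\Psi_\times$ is the off-diagonal part. Since $\Psi\fn=0$, we have $\Psi_\perp(\xi,\xi)=\Delta(\xi^+,\xi^+)$ on $\ft^\perp$ for a form $\Delta$ on $\C$, and $\Delta,\Delta',\Delta''\ge0$. We apply Lemma \ref{lem:seq} to $F=\ft^\perp$ and $\la=\frac12\mathrm{tr}\,\Delta$, and work along the resulting sequence. Put
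\[
z:=(qe_1,-pe_1)\in k^\perp,\quad\bar z:=\tfrac12(qe_1,pe_1),\quad\nu:=\Psi(e,\bar z),\quad\omega:=\tfrac12\Psi(e,z),\quad\sigma:=\Psi(z,z).
\]
Fix a large constant $M$, and let $\rho:=M/s$ and $\theta:=2h\nu/\rho=O(h/(Ms))$. For a unit vector $y\in\C$, $x:=e^{i\theta}y$ and $\delta\in\R$, consider
\[
\zeta=(x,-y)+\delta z,\qquad\eta=\eta_0+\delta\bar z,\qquad r=\rho\delta,\qquad\mbox{where }\eta_0:=\tfrac12(x,y).
\]
These vectors commute, since $\zeta=\xi_1-\xi_2$ and $\eta=\frac12(\xi_1+\xi_2)$ with $\xi_1=(x+\delta qe_1,0)$ and $\xi_2=(0,y+\delta pe_1)$. The expression $\K(\Psi)$ is unchanged under $(y,\delta)\mapsto(-y,-\delta)$, so its mean value over $y$ has the form $K_0+K_2\delta^2+K_4\delta^4$. By (\ref{eq:crit}), $K_0,K_4\ge0$ and
\begin{equation}\label{eq:disc}
K_2\ge-2\sqrt{K_0K_4}.
\end{equation}

Averaging over $y$ removes all terms which are odd in $\Psi_\times$. In the terms which are linear in $\Delta$ and free of $\Psi_\times$, it replaces $\Delta$ by $\la\,Id$. Terms involving $\Psi_\ft$ alone occur only in $K_4$, because $\ft$ is abelian. We call a term {\em negligible} if it is $o(\la s^{-4})$. By Lemma \ref{lem:seq}, this applies to
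\[
s^{-2}|\Psi_\times|^2,\qquad\rho|\Psi_\times||\Psi_\times'|,\qquad\theta|\Psi_\times'|^2,\qquad s^{-2}\la^2,\qquad\rho\la\la' .
\]
We now determine the contributions of the three lines of (\ref{eq:K}) to $K_2$, up to negligible terms.

In the first line, only the terms linear in $\la$ and free of $\Psi_\times$ remain. This line depends only on $\eta\wedge\zeta$, so we may evaluate it on the pair $\xi_1,\xi_2$. Write $\Psi_\ft=\left(\begin{smallmatrix}A&C\\C&B\end{smallmatrix}\right)$ in the basis $(e_1,0),(0,e_1)$. Modulo $\la$ we have $u=\delta(0,Cq\,iy)$ and $v=-\delta(Cp\,ix,0)$, and modulo $\la^2$,
\[
[\Psi\xi_1,\Psi\xi_2]=\la\delta\,(Aq\,iy-Cp\,ix,\ Cq\,iy-Bp\,ix).
\]
So the contribution of the first line is $-\la pq(A-C)(B-C)\cos\theta=\la(\nu^2-\omega^2)\cos\theta$.

For the second line, note that $(x,-y)=O(\theta)$ modulo $\fn$, and that $\Psi'((x,-y),\eta_0)$ has mean value zero. So its contribution is $-\frac14\Theta+O(\theta^2\la's^{-3})$, where $\Theta$ is the mean value of $\sigma'\Psi'(\eta_0,\eta_0)-\Psi'(z,\eta_0)^2$. We have $\Theta\ge0$, since $z,\eta_0\in k^\perp$.

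For the third line, let $\Psi_\ft\bar z=(\nu_1e_1,\nu_2e_1)$ and $\Psi_\ft z=(\omega_1e_1,\omega_2e_1)$, so that $\nu=\nu_1-\nu_2$. Again we may take $\Psi_\times=0$ and $\Delta=\la\,Id$. Then, up to elements of $\ft^\perp$ of size $O(\la\delta)$, the pair $\eta,\zeta$ has
\begin{align*}
u&=\delta(\nu_1ix,-\nu_2iy)+\tfrac12\la\sin\theta\,(e_1,e_1),\\
v&=-\tfrac12\delta(\omega_1ix,\omega_2iy)+\tfrac12\la\sin\theta\,(e_1,e_1),\\
[\Psi\zeta,\zeta]&=\delta(\omega_1ix,-\omega_2iy)-\la\sin\theta\;e .
\end{align*}
The contribution of the third line is therefore
\[
2\rho^2\la''\sin^2(\theta/2)-\rho\sin\theta\left(2\la'\nu+\la\nu'+\tfrac32\la\Psi'(z,(e_1,e_1))\right).
\]
Its last summand is negligible, because $\Psi'z$ is bounded.

We add these contributions and use $\theta=O(1/M)$ and (\ref{eq:neg}) with $t=-\rho\theta$. This gives
\begin{equation}\label{eq:K2}
K_2\le-\la\left(\tfrac12\nu^2+\omega^2\right)-\tfrac14\Theta+\left(o(1)+O(M^{-2})\right)\la s^{-4},
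\end{equation}
where the constant in $O(M^{-2})$ does not depend on $M$.

For $\delta=0$ we have $\eta,\zeta\in\ft^\perp$. Then the second line of (\ref{eq:K}) is non-positive, the third vanishes, and the mean value of the first has only terms of the types $\Psi_\ft\Delta^2$, $\Psi_\times^2\Delta$ and $\Delta^3$. Thus $K_0=O(\la^2s^{-2})$. The coefficient $K_4$ is the value of $\K(\Psi)$ for $\eta=\bar z$, $\zeta=z$ and $r=\rho$. Up to negligible terms, which are $o(1)$, it equals
\[
\tfrac12\rho^2\sigma''-\tfrac14\left(\sigma'\Psi'(\bar z,\bar z)-\Psi'(z,\bar z)^2\right).
\]
Hence $K_4=O(s^{-2})$, and (\ref{eq:disc}) yields $K_2\ge-O(\la s^{-2})$.

If $s_0=0$, this contradicts (\ref{eq:K2}) for large $M$, since $s^2\nu\to Q(k,e)Q(k,\bar z)=4pq(p-q)\ne0$. So $s_0>0$. If $\sigma'(s_0)>0$, then $\Theta/\la\to\infty$, because $\la'/\la\to\infty$ and $|\Psi_\times'|^2=O(\la)$. This is again a contradiction. So $\sigma'(s_0)=0$, and by convexity $\Psi''z$ and $\Psi'z$ vanish on $(0,s_0]$. Then $K_4=o(1)$, whence $K_2\ge-o(\la)$. As $M$ was arbitrary, (\ref{eq:K2}) forces $\nu(s_0)=\omega(s_0)=0$. Since $z$ and $\bar z$ span $\ft\ni e$, (\ref{eq:goal}) follows.

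\step{Step 3. Statement (\ref{eq:goal}) is false.}

By Lemma \ref{lem:form}, on $[s_0,L)$ we would have $\Psi(\xi,\xi)=S(\xi^+,\xi^+)$ for a curve $S$ of forms on $\R^3$. Here $S''\ge0$, and $S'\ge0$ because $(k^\perp)^+=\R^3$. The form $S(s_0)$ is degenerate, while $S>0$ near $L$. Let $s_1\ge s_0$ be minimal such that $S>0$ on $(s_1,L)$.

We apply (\ref{eq:crit}) on this interval to $\eta=(x,0)$, $\zeta=(0,y)$ and $r=0$. The first line of (\ref{eq:K}) becomes the same expression for $S$ and $x,y$ in the Lie algebra $\R^3$, so it is a quadratic form in $x\times y$. By symmetry it is diagonal in an eigenbasis of $S$. If $\la_1\ge\la_2\ge\la_3>0$ are the eigenvalues of $S$, its diagonal entries are
\[
\kappa_l=\la_l(\la_i^2+\la_i\la_j+\la_j^2)-\la_i\la_j(\la_i+\la_j),\qquad\{i,j,l\}=\{1,2,3\}.
\]
Since $S'\ge0$, we have $0\le\kappa_3\le\la_1^2(3\la_3-\la_2)$. Therefore $\la_2\le3\la_3$, and the kernel of $S(s_1)$ contains a plane $V$. It also follows that $\kappa_l\le9\la_1\cdot\la_i\la_j$ for all $l$. So (\ref{eq:crit}) implies
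\[
\det(S'|_V)\le36\,\la_1\det(S|_V).
\]
On the other hand, convexity gives $S'|_V\ge(s-s_1)^{-1}S|_V>0$. These two inequalities are incompatible for $s$ close to $s_1$.
\end{proof}

Lemmas \ref{lem:exist} and \ref{lem:obst} complete the proof of Theorem \ref{main}.

\end{document}
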